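# Quasi-copulas as linear combinations of copulas: two short proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dolinar, Kuzma and Stopar proved that every quasi-copula is a uniformly convergent series of multiples of copulas whose partial sums are positive multiples of quasi-copulas. They also characterized the quasi-copulas that are finite linear combinations of copulas. We prove both theorems in full from the definitions, each by writing down the decomposition. Our series has coefficients independent of the quasi-copula and converges at the optimal uniform rate. Both proofs work in every dimension.

## 1. The theorems

Let $\mathbb I=[0,1]$, $\Pi(x,y)=xy$ and $r^+=\max(r,0)$, and let $\|\cdot\|$ be the supremum norm. For a function $F$ and a rectangle $R=[x,x']\times[y,y']\subseteq\mathbb I^2$, put
$$V_F(R)=F(x',y')-F(x,y')-F(x',y)+F(x,y).$$
This is linear in $F$ and additive when $R$ is subdivided. An inequality such as $V_F\le V_G$ is meant for all rectangles on which both sides are defined.

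A function on $\mathbb I^2$ that agrees with $\Pi$ on the boundary of the square is

- a *copula* if all its rectangle volumes are nonnegative;
- a *quasi-copula* if it is nondecreasing and 1-Lipschitz in each variable.

Both classes are convex. Every copula $C$ is a quasi-copula, since for $x\le x'$
$$0\le V_C([x,x']\times[0,y])=C(x',y)-C(x,y)\le V_C([x,x']\times\mathbb I)=x'-x, \tag{1}$$
and likewise in $y$.

The *$n$-cells* are the squares $[\frac{i-1}n,\frac in]\times[\frac{j-1}n,\frac jn]$, $1\le i,j\le n$. For a quasi-copula $Q$, let
$$\alpha_Q=\sup_{n=2,4,8,\dots}\ \max_L\ n\sum_{T\in L}V_Q(T)^+,$$
where $L$ runs over the rows and columns of $n$-cells. The volumes $V_Q(T)$ in a row or column add up to $1/n$, so $\alpha_Q\ge1$.

These are the two main results of Dolinar, Kuzma and Stopar [3].

**Theorem A** ([3, Theorem 8]). *For every quasi-copula $Q$ there are copulas $C_j$ and real numbers $\gamma_j$ with $\sum_{j\ge1}\gamma_j=1$ such that $Q=\sum_{j\ge1}\gamma_jC_j$, the series converges uniformly, and all its partial sums are positive multiples of quasi-copulas.*

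**Theorem B** ([3, Theorem 10 and Corollary 12]). *For a quasi-copula $Q$ the following are equivalent.*

(i) *$Q=\sum_{j\ge1}\gamma_jC_j$ for some copulas $C_j$ and reals $\gamma_j$, with absolute convergence at every point.*

(ii) *$Q$ is a linear combination of two copulas.*

(iii) *$\alpha_Q<\infty$.*

*In this case the Minkowski norm*
$$\|Q\|_M=\inf\{s+t:\ s,t\ge0,\ Q=sA-tB\text{ for some copulas }A,B\}$$
*equals $2\alpha_Q-1$.*

### Previous work

Darsow and Olsen [2] introduced the span of the copulas and its Minkowski norm. Fernández-Sánchez, Quesada-Molina and Úbeda-Flores [4] showed that every discrete quasi-copula is a linear combination of discrete copulas. Stopar [6] later used Theorem B, quoted from [3], to characterize the quasi-copulas that induce signed measures. The only earlier proofs of Theorems A and B that I know are those in [3].

For Theorem A, that paper decomposes each grid approximation of $Q$ into two copulas, telescopes, and regroups the four copulas in each difference. The resulting series diverges when its brackets are removed. Each bracket is therefore split into a large number of copies, chosen according to its coefficients, and convergence is proved by estimates within and between these blocks.

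For Theorem B, it first proves a discrete mass domination result [3, Proposition 3] by a long analysis of nested minima and maxima. It then interpolates, extracts subsequences by compactness, and treats two cases by separate limit arguments. The converse direction uses the Jordan decomposition of a signed measure.

### What is new

- **Theorem A follows by taking Cesàro means.** Consecutive means of the grid approximations differ by a small multiple of "a copula minus $\Pi$". The telescoping series then converges as it stands, so the regrouping, splitting and block estimates are not needed.
- **Theorem B follows from one monotone limit and one formula.** We add to the positive variation of $Q$ the normalized product of its two marginal deficits. No discrete domination result, interpolation, compactness, measure theory or case distinction is needed.

Sections 2 and 3 contain the complete proofs. They are independent of each other and use no cited result. Section 4 contains supplements on the convergence rate, arbitrary grids and higher dimensions.

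The ingredients are classical. Bilinear interpolation of quasi-copulas appears in [5], and telescoping and domination by a multiple of $\Pi$ are already used in [3]. Positive variation goes back to Jordan and Vitali. Completing marginals by a product of deficits is a standard coupling device, used for example in the rounding step of [1].

## 2. Proof of Theorem A

**Interpolation.** Let $Q_n$ be the continuous function that is bilinear on each $n$-cell and agrees with $Q$ at the corners of the cells. Then $Q_1=\Pi$, and every $Q_n$ agrees with $\Pi$ on the boundary of $\mathbb I^2$.

Fix a cell, and let $s_0,s_1\in[0,1]$ be the difference quotients of $Q$ along its bottom and top edges. As $y$ crosses the cell, $\partial_xQ_n$ passes linearly from $s_0$ to $s_1$. So on this cell
$$0\le\partial_xQ_n\le1,\qquad |\partial_y\partial_xQ_n|=n|s_1-s_0|\le n,$$
and symmetrically $0\le\partial_yQ_n\le1$. Hence $Q_n$ is a quasi-copula, and
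$$|V_{Q_n}|\le nV_\Pi,\qquad \|Q_n-Q\|\le 2/n. \tag{2}$$
For the first bound, cut a rectangle along the grid lines and integrate the mixed derivative over each piece. For the second, note that $Q_n(x,y)$ is a convex combination of four corner values of $Q$, each within $2/n$ of $Q(x,y)$.

**Averaging.** The Cesàro means
$$P_k=\frac1k\sum_{i=1}^kQ_{\lfloor\sqrt i\rfloor}$$
are quasi-copulas, and $P_1=\Pi$. By (2), they converge uniformly to $Q$ and satisfy $|V_{P_k}|\le\sqrt k\,V_\Pi$. For $k\ge2$ put
$$D_k=\Pi+\frac{Q_{\lfloor\sqrt k\rfloor}-P_{k-1}}{2\sqrt k},\qquad \varepsilon_k=\frac2{\sqrt k}.$$
The numerator in $D_k$ vanishes on the boundary, and its volumes are at least $-2\sqrt k\,V_\Pi$. So $D_k$ is a copula. Moreover,
$$\varepsilon_kD_k-\varepsilon_k\Pi=\frac{Q_{\lfloor\sqrt k\rfloor}-P_{k-1}}k=P_k-P_{k-1}.$$
Therefore the series, taken without brackets,
$$\boxed{\ \Pi+\varepsilon_2D_2-\varepsilon_2\Pi+\varepsilon_3D_3-\varepsilon_3\Pi+\cdots\ } \tag{3}$$
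has the partial sums
$$P_1,\quad P_2+\varepsilon_2\Pi,\quad P_2,\quad P_3+\varepsilon_3\Pi,\quad P_3,\quad\dots$$
By convexity, each is a positive multiple of a quasi-copula. They converge uniformly to $Q$, because $P_k$ does and $\varepsilon_k\to0$. Evaluation at $(1,1)$ shows that the coefficients sum to $1$. ∎

## 3. Proof of Theorem B

**(ii) ⇒ (i).** Take all but two coefficients to be zero.

**(i) ⇒ (iii).** Absolute convergence at $(1,1)$ gives $\sum_j|\gamma_j|<\infty$. For every $n$-cell $T$ we have $V_Q(T)^+\le\sum_j\gamma_j^+V_{C_j}(T)$. Each copula gives total volume $1/n$ to a row or column, so summing over its cells yields
$$\alpha_Q\le\sum_j\gamma_j^+<\infty. \tag{4}$$

**(iii) ⇒ (ii).** Let $\Delta$ be the set of dyadic rationals in $\mathbb I$. We first work on $\Delta^2$.

For a rectangle $R=I\times J$ with vertices in $\Delta^2$, and $m$ so large that these vertices lie on the grid of step $2^{-m}$, let $\mu_m(R)$ be the sum of $V_Q(T)^+$ over the $2^m$-cells $T\subseteq R$. Since $(r+s)^+\le r^++s^+$, this sum is nondecreasing in $m$ and is at least $V_Q(R)^+$. Summing by columns or by rows shows that it is at most $\alpha_Q\min(|I|,|J|)$. So the limit
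$$F(x,y)=\lim_{m\to\infty}\mu_m([0,x]\times[0,y])$$
exists on $\Delta^2$, and it vanishes when $x=0$ or $y=0$. By inclusion and exclusion, $V_F(R)=\lim_m\mu_m(R)$. Thus
$$V_Q(R)^+\le V_F(R)\le\alpha_Q\min(|I|,|J|). \tag{5}$$

Fix any $a>\alpha_Q$; in particular $a>1$. By the upper bound in (5), the deficits
$$u(x)=ax-F(x,1),\qquad v(y)=ay-F(1,y)$$
are nondecreasing. Both run from $0$ to the same number $c=a-F(1,1)>0$. Put
$$\boxed{\ G(x,y)=F(x,y)+\frac{u(x)\,v(y)}c\ } \tag{6}$$
Then $G(x,0)=G(0,y)=0$, $G(x,1)=ax$ and $G(1,y)=ay$. A rectangle volume of $u(x)v(y)$ is a product of two nonnegative increments, so $V_G\ge V_F\ge\max(V_Q,0)$. Hence
$$A=\frac Ga\qquad\text{and}\qquad B=\frac{G-Q}{a-1}$$
satisfy the copula axioms on $\Delta^2$. By the computation (1) they are Lipschitz there, so they extend continuously to $\mathbb I^2$. By continuity the extensions are copulas, and
$$Q=aA-(a-1)B.$$

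**The norm.** If $Q=sA-tB$ with $s,t\ge0$ and copulas $A,B$, then $t=s-1$ by evaluation at $(1,1)$, and $s\ge\alpha_Q$ by (4). We have just shown that every $s>\alpha_Q$ occurs. So $\|Q\|_M=2\alpha_Q-1$. ∎

## 4. Supplements

Nothing in this section is needed for the proofs above.

### 4.1. The series converges at the optimal uniform rate

The coefficients in (3) do not depend on $Q$. The construction also gives an error bound, whereas [3] leaves questions of optimality of the series aside.

**Proposition.**

(a) *The $N$-th partial sum $S_N$ of (3) satisfies $\|S_N-Q\|\le15/\sqrt N$.*

(b) *There is no sequence $e_N=o(N^{-1/2})$ such that every quasi-copula $Q$ has an expansion $\sum_j\gamma_jC_j$ in copulas whose partial sums satisfy $\|S_N-Q\|\le e_N$ for all $N$.*

*Proof.* (a) Since $\lfloor\sqrt i\rfloor\ge\sqrt i/2$, the bound (2) gives
$$\|P_k-Q\|\le\frac1k\sum_{i\le k}\frac4{\sqrt i}\le\frac8{\sqrt k}.$$
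The sum $S_N$ equals $P_k$ or $P_k+\varepsilon_k\Pi$ for some $k>N/2$. So $\|S_N-Q\|\le10/\sqrt k\le15/\sqrt N$.

(b) Suppose such a sequence exists. Evaluation at $(1,1)$ gives $|\gamma_1|\le1+e_1$ and $|\gamma_j|\le e_{j-1}+e_j$ for $j\ge2$. Take $N=n^2$, write $Q=S_N+(Q-S_N)$, and sum over all $n$-cells:
$$\sum_T|V_Q(T)|\le\sum_{j\le N}|\gamma_j|+4n^2e_N\le1+2\sum_{j\le n^2}e_j+4n^2e_{n^2}=o(n). \tag{7}$$
This bound is independent of $Q$.

Now let $\varphi(x)=x(1-x)\cos(\pi nx)$ and
$$Q(x,y)=xy+\frac{\varphi(x)\varphi(y)}{2n}.$$
We have $|\varphi(x)|\le\min(x,1-x)$ and $|\varphi'|\le1+\pi n/4\le2n$. So both first partial derivatives of $Q$ lie in $[0,1]$, and $Q$ is a quasi-copula. The values $\varphi(i/n)$ alternate in sign, which gives
$$\sum_{i=1}^n\Big|\varphi\big(\tfrac in\big)-\varphi\big(\tfrac{i-1}n\big)\Big|=2\sum_{i=0}^n\frac in\Big(1-\frac in\Big)=\frac{n^2-1}{3n}.$$
Hence
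$$\sum_T|V_Q(T)|\ge\frac1{2n}\Big(\frac{n^2-1}{3n}\Big)^2-1\sim\frac n{18},$$
contradicting (7) for large $n$. ∎

### 4.2. Arbitrary grids

Remark 11 of [3] states that other grids may replace the dyadic ones in Theorem B. Here is a proof.

For a finite rectangular grid $\mathcal G$ on $\mathbb I^2$, let $\alpha(\mathcal G)$ be the maximum, over its rows and columns $L$, of $\sum_{T\in L}V_Q(T)^+$ divided by the thickness of $L$. Let $(\mathcal G_k)$ be any sequence of grids whose mesh sizes tend to $0$.

Given a grid $\mathcal H$, move each of its lines to a nearest parallel line of $\mathcal G_k$. For large $k$ this gives a grid $\mathcal H_k$ that $\mathcal G_k$ refines. Subadditivity of $r\mapsto r^+$ gives $\alpha(\mathcal H_k)\le\alpha(\mathcal G_k)$, and continuity of $Q$ gives $\alpha(\mathcal H_k)\to\alpha(\mathcal H)$. Thus $\sup_k\alpha(\mathcal G_k)$ is the supremum of $\alpha$ over all grids. It does not depend on the sequence, so it equals $\alpha_Q$.

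### 4.3. Higher dimensions

On $\mathbb I^d$, $d\ge2$, the boundary conditions require the value $0$ when some coordinate is $0$, and the value $x_i$ when all coordinates other than $x_i$ are $1$. Volumes are alternating sums over the $2^d$ vertices of a box, and $\Pi(x)=x_1\cdots x_d$. Copulas and quasi-copulas are otherwise defined as before. In the definition of $\alpha_Q$, replace rows and columns by the slabs of $n^{d-1}$ cells that share one index. *Then Theorems A and B hold as stated.*

For Theorem A, let $Q_n$ be the multilinear interpolant. It satisfies the boundary conditions, and each first partial derivative is a convex combination of difference quotients of $Q$. So $Q_n$ is a quasi-copula, with $Q_1=\Pi$ and $\|Q_n-Q\|\le d/n$. The $Q$-volume of a cell is a signed sum of $2^{d-1}$ increments in $[0,1/n]$, half with each sign. Since $Q_n$ spreads this volume uniformly over the cell,
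$$|V_{Q_n}|\le2^{d-2}n^{d-1}V_\Pi.$$
Put
$$P_k=\frac1k\sum_{i\le k}Q_{\lfloor i^{1/d}\rfloor},\qquad\varepsilon_k=2^{d-1}k^{-1/d},\qquad D_k=\Pi+\frac{Q_{\lfloor k^{1/d}\rfloor}-P_{k-1}}{k\varepsilon_k}.$$
The numerator in $D_k$ has volumes at least $-k\varepsilon_kV_\Pi$, so $D_k$ is a copula. The series (3) telescopes as before.

For Theorem B, define $F$ in the same way. The upper bound in (5) becomes $\alpha_Q$ times the shortest side of the box. Let $u_i(x_i)=ax_i-F(1,\dots,x_i,\dots,1)$ and $c=a-F(1,\dots,1)$, and replace (6) by
$$G(x)=F(x)+\frac{u_1(x_1)\cdots u_d(x_d)}{c^{\,d-1}}.$$
Its one-dimensional margins are $ax_i$, and $V_G\ge V_F$. The rest of Section 3 is unchanged.
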